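\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\mathbf G}}
\def\TT{{\mathbf T}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Analytic Galois groups of higher dimension]{On analytic Galois groups of higher dimension with prescribed ramification and splitting}
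\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Maire proved that, under a numerical condition, the Galois group $G_S^T$ has dimension at most $2$ when it is $p$-adic analytic. We drop the condition and realize as $G_S^T$ analytic groups of every Killing--Cartan type for large $p$, of every orthogonal type for odd $p$, and every $\Z_p^d$ for all $p$. We also show that the condition cannot be relaxed by a single prime.
\end{abstract}

\maketitle

\section*{Introduction}

Many $p$-adic analytic groups are known to be quotients of Galois groups with restricted ramification. It is much harder to make such a Galois group analytic itself, since all the defining relations must then come from the arithmetic.

Let $K$ be a number field of signature $(r_1,r_2)$, and let $S,T$ be disjoint finite sets of primes of $K$. Write $G_S^T=G_{K,S}^T$ for the Galois group of the largest pro-$p$ extension $K_S^T/K$ that is unramified outside $S$ and in which $T$ splits completely. Let $S_p$ be the set of primes above $p$, and put
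$$\varepsilon=|T|+r_1+r_2-\sum_{v\in S\cap S_p}[K_v:\Q_p].$$
Lim and Maire \cite{LM} ask which $p$-adic Lie algebras are attached to analytic groups of the form $G_S^T$. They give the answer under their condition $(C)$, which reads $\varepsilon\le 0$: the group is then virtually $\Z_p$, $\Z_p\rtimes\Z_p$ or $\Z_p^2$. The second case had been studied by Wingberg \cite{Wi}, and the third is realized in \cite{LM}. In dimension $0$, every finite $p$-group occurs by a theorem of Ozaki \cite{Oz}. We know of no earlier example of dimension greater than $2$.

\medskip

Our first result shows that the picture is very different without $(C)$. Here $SO_n$ refers to the form $x_1^2+\dots+x_n^2$.

\begin{Theorem}\label{A}
\begin{enumerate}
\item[$(i)$] Let $p$ be an odd prime and $n\ge3$. There are a number field $K$, a finite set $T$ and an integer $m\ge1$ such that $G_{K,S_p}^T$ is isomorphic to an open subgroup of $SO_n(\Z_p)^m$.
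\item[$(ii)$] Let $\mathbf H$ be a simple Chevalley group of adjoint type. For all but finitely many $p$, there are a number field $K$, a finite set $T$ and a finite unramified extension $\O$ of $\Z_p$ such that $G_{K,S_p}^T$ is isomorphic to an open subgroup of $\mathbf H(\O)$.
\end{enumerate}
\end{Theorem}

These groups are infinite and FAb, a case that $(C)$ excludes. Ado's theorem and the inclusion $\mathfrak{gl}_d(\Q_p)\subset\mathfrak{so}_{2d+2}(\Q_p)$ give:

\begin{Corollary}
For $p$ odd, every finite-dimensional Lie algebra over $\Q_p$ embeds in the Lie algebra of a $p$-adic analytic group of the form $G_{K,S_p}^T$.
\end{Corollary}

The second result measures how far $(C)$ has to fail.

\begin{Theorem}\label{B}
\begin{enumerate}
\item[$(i)$] For every prime $p$ and every $d\ge1$, there are $K$ and $T$ with $G_{K,S_p}^T\simeq\Z_p^d$ and $\varepsilon=\binom{d-1}2$. No triple $(K,S,T)$ with smaller $\varepsilon$ realizes $\Z_p^d$.
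\item[$(ii)$] For every odd $p$, there are an imaginary biquadratic field $K$ and a set $T$ of three primes such that $G_{K,S_p}^T$ is isomorphic to an open subgroup of $SL_2(\Z_p)$. Here $\varepsilon=1$.
\end{enumerate}
\end{Theorem}

Thus the bound on the dimension and the solvability both break down at $\varepsilon=1$. We do not obtain a complete classification. In particular, we cannot in general take $m=1$ or $\O=\Z_p$ in Theorem \ref{A}, although a conjecture of Gras gives $m=1$ for large $p$.

\medskip

For Theorem \ref{A}, we let a finite group $\Delta=\Gal(K/k)$ act irreducibly on a Lie algebra $V$. Splitting a prime whose decomposition group has no fixed vector in $V$ imposes no condition on the representations we want to keep, but it helps to remove the other $\Delta$-modules. This extends the use of fixed-point-free automorphisms by Hajir and Maire \cite{HM}, which only reaches solvable groups. We then cut by Frobenius elements as in \cite{HMR1,LM}, taking exactly as many equations as the deformation space has parameters. The solutions therefore survive the approximation inherent in Chebotarev's theorem. No $p$-rationality is needed, because we control the unknown relations by tame base changes of degree $p$, an idea going back to Ozaki \cite{Oz} (see also \cite{HMR2}).

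\medskip

Section \ref{s1} collects the group-theoretic and cohomological tools. The two theorems are proved in Section \ref{s2}. Section \ref{s3} discusses what remains open.

\medskip

{\bf Notations.} The prime $p$ is odd, except in Theorem \ref{B}$(i)$. Dimensions of finite modules are taken over $\F_p$.

$\bullet$ For a finitely generated pro-$p$ group $P$, set $P_1=P$, $P_{i+1}=P_i^p[P_i,P]$ and $\gr P=\bigoplus P_i/P_{i+1}$. This is a Lie algebra over $\F_p[\pi]$, generated in degree $1$, where $\pi$ is induced by the $p$-th power \cite{La}.

$\bullet$ $G_L$ is the absolute Galois group of $L$. For a Galois module $M$, set $M'=\Hom(M,\mu_p)$.

\section{Generalities on adjoint modules, deformation rings and Selmer groups}\label{s1}

\subsection{Admissible pairs}

Let $\G$ be a smooth affine group scheme over $\Z_p$, let $V$ be the Lie algebra of its special fibre, and put $\nu=\dim V$. Let $\Delta$ be a subgroup of $\G(\F_p)$. We call a subgroup $D\subset\Delta$ \emph{rigid} if $p\nmid|D|$, if $D$ has a normal $2$-subgroup with cyclic quotient, and if $V^D=0$.

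\begin{defi}
The pair $(\G,\Delta)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $V$ is absolutely irreducible, and its bracket is nonzero and spans $\Hom_\Delta(V\otimes V,V)$.
\item[(A2)] $H^1(\Delta,V)=\Ext^1_{\F_p[\Delta]}(V,V)=0$.
\item[(A3)] Either $(a)$ $H^2(\Delta,V)=0$, or $(b)$ $\dim H^2(\Delta,V)\le1$ and $V$ does not lift to a $\Delta$-module that is free over $\Z/p^2$.
\item[(A4)] Every irreducible $\F_p[\Delta]$-module $U\not\simeq V$ has $U^D\neq0$ for some rigid $D$.
\end{enumerate}
\end{defi}

Note that (A1) gives $[V,V]=V$ and $V^\Delta=0$. In case $(b)$, the obstruction to lifting $\Delta$ to $\G(\Z/p^2)$ is nonzero, so it spans $H^2(\Delta,V)$.

\begin{prop}\label{orth}
Let $n\ge3$, let $\G=O_n$, and let $\Delta=A\rtimes\mathfrak S_n$, with $A=\{\pm1\}^n$, be the group of signed permutation matrices. This pair is admissible, of type $(a)$.
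\end{prop}

\begin{proof}
We have $V=\bigoplus_{i<j}V_{ij}$, where $A$ acts on the line $V_{ij}$ by the product $\epsilon_i\epsilon_j$ of two coordinates. So $V$ is absolutely irreducible, and it is induced from the character $\psi$ of $A\rtimes(\mathfrak S_2\times\mathfrak S_{n-2})$ on $V_{12}$. An invariant product vanishes on $V_{ij}\otimes V_{kl}$ unless the two pairs have exactly one common index. It is therefore determined by its restriction $V_{12}\otimes V_{23}\to V_{13}$, which proves (A1). Since $V^A=0$, all the groups $H^i(\Delta,V)$ vanish. By Shapiro's lemma, $\Ext^1(V,V)=H^1(\mathfrak S_2\times\mathfrak S_{n-2},\F_p)=0$.

Let $U\not\simeq V$ be irreducible. If $U$ contains a character $\chi$ of $A$ that does not occur in $V$, take $D=\ker\chi$. Otherwise the $\epsilon_1\epsilon_2$-eigenspace $U_{12}$ is nonzero, and $\mathfrak S_2\times\mathfrak S_{n-2}$ acts nontrivially on $U_{12}\otimes\psi$. Some transposition $\tau$ thus has the eigenvalue $-1$ there. Choose $h\in A\tau$ with $\psi(h)=-1$. The $2$-group generated by $h$ and $\ker(\epsilon_1\epsilon_2)$ fixes a nonzero vector of $U$, and none of $V$.
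\end{proof}

Now let $\Phi$ be a reduced irreducible root system. Let $\sigma$ be the Chevalley involution of the corresponding split Lie algebra, which acts by $-1$ on the Cartan subalgebra. Twist this Lie algebra by $\sigma$ along $\Q(i)/\Q$. For large $p$, let $\G$ be the automorphism group of the twist over $\Z_p$. Its identity component $\G^\circ$ becomes the adjoint Chevalley group over any extension containing $i$. Put $\Delta^\circ=\G^\circ(\F_p)$ and $\Delta=\Delta^\circ\langle\sigma\rangle$.

\begin{prop}\label{chev}
For $p$ large in terms of $\Phi$, this pair is admissible, of type $(b)$.
\end{prop}

\begin{proof}
(A1) The group $\Delta^\circ$ contains the exponentials of the nilpotent elements, and these elements span $V$. For large $p$ it is thus enough to consider the Lie algebra in characteristic $0$. The adjoint module is irreducible. The invariant products are spanned by the bracket and, in type $A_l$ with $l\ge2$, by the traceless Jordan product. The latter changes sign under $\sigma$.

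\smallskip

(A2), (A3) Let $B=CN$ be the group of $\F_p$-points of a rational Borel subgroup, with torus $C$ and unipotent radical $N=\exp\n$. Restriction from $\Delta$ to its Sylow subgroup $N$ is injective on cohomology. By Kostant's theorem \cite{Ko}, in characteristic $0$ the weights of $H^i(\n,L(\lambda))$ are the $w(\lambda+\varrho)-\varrho$ with $w$ of length $i$. Here $L(\lambda)$ is the irreducible module of highest weight $\lambda$, and $\varrho$ is the half sum of the positive roots. These weights are nonzero for $i>0$. For large $p$ we deduce that $H^i(\n,M)^C=0$ for $i>0$ and $M=V$ or $\End V$. Lazard's correspondence between $p$-groups and Lie rings of class $<p$ identifies $H^1(N,M)$ with $H^1(\n,M)$, and (A2) follows.

The same correspondence turns a class in $H^2(\Delta,V)$ into an extension of the Lie ring $\n$ by $V$. Multiplication by $p$ in this extension defines a linear map $H^2(\Delta,V)\to\Hom_B(\n,V)$, which is injective because $H^2(\n,V)^C=0$. Over $\bar\F_p$, an element of $\Hom_B(\n,V)$ is a scalar $c_\alpha$ on each root space, and $c_\alpha=c_{\alpha+\beta}=c_\beta$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots. Hence $\dim H^2(\Delta,V)\le1$.

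Finally, a highest root element has order $p$ and acts on $V$ as $1+Y$, with $Y\ne0$ and $Y^3=0$. For $p\ge7$, any lift of $Y$ modulo $p^2$ satisfies $(1+Y)^p=1+pY+\binom p2Y^2\ne1$. So $V$ does not lift.

\smallskip

(A4) Let $\TT$ be the twisted maximal torus, $\mathfrak t\subset V$ its Lie algebra, $W$ the Weyl group, and $X\subset\tilde X$ the root and weight lattices. Frobenius acts on $\TT$ by $t\mapsto t^{\pm p}$, with $\pm p\equiv1\pmod4$. So $\TT[4]\subset\TT(\F_p)$, and every element of $W$ lifts to $\Delta^\circ$. Each root has order $4$ as a character of $\TT[4]$. Let $U$ be irreducible with $U^D=0$ for all rigid $D$, and put $\bar U=U\otimes\bar\F_p$. We claim:
\begin{equation}\label{claim}
\text{every nontrivial character $\psi$ of $\TT(\F_p)$ in $\bar U$ agrees with a root on $\TT[4]$.}
\end{equation}
Suppose that $\psi$ does not. Then no root is trivial on $A=\TT[4]\cap\ker\psi$, so $A\langle t\sigma\rangle$ is a rigid $2$-group for all $t\in\TT(\F_p)$. Let $u$ be a $\psi$-eigenvector. If $\psi^2\ne1$, then $A\langle\sigma\rangle$ fixes $u+\sigma u\neq0$. If $\psi^2=1$, we may assume that $\sigma u=\pm u$, and then $t\sigma u=u$ for a suitable $t$. Both cases contradict the assumption on $U$.

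Let $\Delta^+$ be the image in $\Delta^\circ$ of the $\F_p$-points of the simply connected cover, so that $\Delta^\circ=\Delta^+\TT(\F_p)$. By Steinberg \cite{St}, $\bar U|_{\Delta^+}$ contains some $L(\lambda)$ with $\lambda$ $p$-restricted. By Premet \cite{Pr}, for $p>3$ such a module has the same set of weights as in characteristic $0$, namely $\Omega=(\lambda+X)\cap\operatorname{conv}(W\lambda)$. By (\ref{claim}), $\Omega\subset(\Phi\cup\{0\})+4\tilde X$. This set contains no nonzero minuscule weight, so $\lambda\in X$.

Hence $\bar U|_{\Delta^\circ}$ contains $L(\lambda)\otimes\xi$ for some character $\xi$ of $\Delta^\circ/\Delta^+$. Apply (\ref{claim}) to its zero weight space. Since no root lies in $4\tilde X$, we get $\xi=1$, and therefore
$$\Omega\subset(\Phi\cup\{0\})+4X.$$
If $\Omega$ contained a nonzero element of $2X$, by convexity it would contain twice a short root, which is impossible. So a nonzero $\mu\in\Omega$ is congruent to a root $\gamma$ modulo $4X$. Then $(\mu+s_\gamma\mu)/2\in\Omega\cap2X=\{0\}$, so $\mu\in\Z\gamma$, and $\mu=\pm\gamma$ by convexity. Thus $\Omega\subset\Phi\cup\{0\}$.

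Suppose that $\Omega$ contains no long root (all roots count as long in the simply laced case). The long root subgroups then fix the zero weight space of $L(\lambda)$. Let $\dot w\in\Delta^\circ$ lift the product of the reflections in a basis of $X\otimes\Q$ consisting of long roots. It fixes the zero weight space, and it has no fixed vector in $\mathfrak t$. The rigid group $\TT[4]\langle\dot w\rangle$ gives a contradiction. So $\lambda$ is the highest root, and $U$ is $V$ or its twist by a nontrivial character of $\Delta/\Delta^\circ$. The twist is excluded, since the rigid group $\TT[4]\langle\sigma\rangle$ fixes its subspace $\mathfrak t$.
\end{proof}

From now on, $(\G,\Delta)$ is a fixed admissible pair.

\subsection{Groups determined by their deformation rings}

By an \emph{extension of $\Delta$} we mean a profinite group $\Gamma$ with a surjection $\bar\rho:\Gamma\to\Delta$ whose kernel $P$ is a finitely generated pro-$p$ group. It is \emph{isotypic} if all the chief factors of $\Gamma$ inside $P$ are isomorphic to $V$.

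Since $V^\Delta=0$, there is a universal deformation $\rho:\Gamma\to\G(R)$, where $R=R(\Gamma)$ has maximal ideal $\m$ and tangent space $H^1(\Gamma,V)$ \cite{Ma,Ti}. For an ideal $\mathfrak a\subset\m$, put $\G(\mathfrak a)=\ker(\G(R)\to\G(R/\mathfrak a))$. Formal coordinates at the identity identify this set with $\mathfrak a^\nu$, and $\G(\mathfrak a)/\G(\m\mathfrak a)=V\otimes\mathfrak a/\m\mathfrak a$. In particular $\rho(\Gamma)$ is isotypic. Dividing $\Gamma$ by the normal closure of an element $h\in P$ divides $R$ by the $\nu$ coordinates of $\rho(h)$.

Let $I$ be the ideal generated by the coordinates of $\rho(P)$. Then $R/I=R(\Delta)$, which is $\Z_p$ in case $(a)$ and $\F_p$ in case $(b)$.

\begin{lemm}\label{image}
One has $\rho(P)=\G(I)$.
\end{lemm}

\begin{proof}
The image of $P$ in $V\otimes I/\m I$ is a submodule, so it equals $V\otimes Z$ for some subspace $Z$. The definition of $I$ forces $Z=I/\m I$. We have $\m=I+pR$ and $[V,V]=V$. Taking commutators and $p$-th powers, we see by induction that $\rho(P)$ covers each $\G(\m^iI)/\G(\m^{i+1}I)$.
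\end{proof}

For $e\ge1$, we define quadratic forms $\Theta_1,\dots,\Theta_e$ in $\pi,z_1,\dots,z_e$. In case $(a)$, set $\Theta_i=z_i^2-\pi z_i$. In case $(b)$, choose integers $u_0,u_1,u_2$ such that $u_0$ is not a square in $\F_p$ and $u_1\sqrt{u_0}+u_2$ is not a square in $\F_{p^2}$, and set
$$\Theta_1=z_1^2-u_0\pi^2,\qquad\Theta_2=z_2^2-\pi(u_1z_1+u_2\pi),\qquad\Theta_i=z_i^2-\pi z_{i-1}\quad(i\ge3).$$
The algebra $\F_p[y]/(\Theta_i(1,y))_i$ is $\F_p^{2^e}$ in case $(a)$. In case $(b)$ it is a field of degree $2^e$, because $Y^{2^j}-\beta$ is irreducible over $\F_{p^2}$ for every non-square $\beta$. Let $\O$ be the finite \'etale $\Z_p$-algebra that lifts it. We call a ring \emph{standard} if it has the form
$$\Z_p[[z_1,\dots,z_e]]/(f_1,\dots,f_e),\qquad f_i\equiv\Theta_i(p,z)\bmod(p,z)^3.$$

\begin{lemm}\label{standard}
A standard ring $R$ is a subring of finite index of $\O$, and its $\m$-adic graded ring is $\mathcal A=\F_p[\pi,z]/(\Theta_1,\dots,\Theta_e)$.
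\end{lemm}

\begin{proof}
Hensel's lemma, applied to the series $p^{-2}f_i(py)$, gives a map $R\to\O$ sending $z_i$ to $py_i$ modulo $p^2$. The $2^e$ squarefree monomials in $z$ span $\mathcal A$ over $\F_p[\pi]$. Their images under $\mathcal A\twoheadrightarrow\gr R\to(\O/p)[\pi]$ are independent. Both assertions follow.
\end{proof}

Let $J\subset\mathcal A$ be the ideal $(z_1,\dots,z_e)$ in case $(a)$, and $(\pi,z_1,\dots,z_e)$ in case $(b)$. As a commutative $\F_p[\pi]$-algebra without unit, $J$ has generators in degree $1$ and defining relations in degree $2$. In case $(a)$ the relations are the $\Theta_i$. In case $(b)$, write $z_0$ for the generator $\pi$; one then adds the relations $z_0z_i=\pi z_i$ for $0\le i\le e$.

The first step of the next proof is modelled on the recognition of root-graded Lie algebras \cite{BeMo}.

\begin{prop}\label{structure}
Let $\Gamma$ be isotypic, with $R(\Gamma)$ standard. Then $\gr P\simeq V\otimes J$ and $P\simeq\G(I)$. In particular, $P$ is isomorphic to an open subgroup of $\G(\Z_p)^{2^e-1}$ in case $(a)$, and of $\G(\O)$ in case $(b)$.
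\end{prop}

\begin{proof}
In case $(a)$, the image $t_i$ of $z_i$ in $R/I=\Z_p$ is $0$ or $p$ modulo $p^2$. Replacing $z_i$ by $\pm(z_i-t_i)$, we may assume that $I=(z_1,\dots,z_e)$.

By (A2), $\gr P=V\otimes A$ for a graded $\F_p[\pi]$-module $A$. By (A1), $[v\otimes x,w\otimes y]=[v,w]\otimes xy$ for a commutative product on $A$. The Jacobi identity for $u\otimes x$, $v\otimes y$, $v\otimes z$ gives $[[u,v],v]\otimes((xy)z-(xz)y)=0$. A $2$-Engel Lie algebra is nilpotent, whereas $V$ is perfect. So $A$ is associative.

The map $\rho$ induces a homomorphism $\phi:A\to J$ of $\F_p[\pi]$-algebras. It is onto in degree $1$ by Lemma \ref{image}, and $A$ is generated in degree $1$. In view of the presentation of $J$, the map $\phi$ is bijective as soon as it is injective in degrees $1$ and $2$. Then $\rho$ is injective, and Lemmas \ref{image} and \ref{standard} finish the proof.

In degree $1$, inflation-restriction gives $\dim A_1\le\dim H^1(\Gamma,V)+\dim H^2(\Delta,V)=\dim J_1$. Hence $\bar\Gamma=\Gamma/P_2$ is a subgroup of $\G(R/\m^2)$.

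For degree $2$, let $\tilde R=\Z_p[[z]]/(p,z)^3$, so that $\tilde R/\tilde\m^2=R/\m^2$. The preimage of $\bar\Gamma$ in $\G(\tilde R)$ is an extension by $V\otimes\tilde\m^2$. Pushing it out along a linear form $l$ on $\tilde\m^2$ gives a class $o(l)\in H^2(\bar\Gamma,V)$. We claim that every class has this form.

Given an extension of $\bar\Gamma$ by $V$, let $N$ be the preimage of $P/P_2=V\otimes J_1$. By (A1), commutators and $p$-th powers in $N$ are given by
$$(v\otimes x,w\otimes y)\mapsto b(x,y)[v,w],\qquad v\otimes x\mapsto t(x)v,$$
where $b$ is a symmetric bilinear form and $t$ is a linear form on $J_1$. Both depend additively on the class. For $o(l)$ they are $l(xy)$ and $l(\pi x)$. Subtracting some $o(l)$, we achieve $b=t=0$ in case $(a)$, and $b=0$ in case $(b)$. In the latter case $N$ is a $\Delta$-module. If $t(x)\ne0$, the preimage of $V\otimes x$ would lift $V$ to $\Z/p^2$, so again $t=0$. Now $N$ is a semisimple $\F_p[\Delta]$-module by (A2), so the class is inflated from $H^2(\Delta,V)$. This inflation is zero by (A3), since $\bar\Gamma\to\Delta$ lifts to $\G(\Z/p^2)$. The claim is proved.

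Let $\lambda$ be a nonzero linear form on $A_2$. The corresponding quotient of $\Gamma/P_3$ is a non-split extension of $\bar\Gamma$ by $V$, so its class is $o(l)$ with $l\ne0$. This quotient therefore embeds in $\G(\tilde R/\ker l)$, which gives a deformation of $\bar\rho$. By universality, this deformation kills the kernel of $\rho\bmod\m^3$. Thus every $\lambda$ vanishes on $A_2\cap\ker\phi$.
\end{proof}

To reach a standard ring we use the following lemma. It is the quadratic case of the universality of polynomials of high rank \cite{KZ}.

\begin{lemm}\label{quadrics}
Let $f_1,\dots,f_s$ and $g_1,\dots,g_s$ be polynomials of degree $\le2$ over $\F_p$, in $N$ and $e$ variables respectively. Suppose that the quadratic part of every nontrivial linear combination of the $f_i$ has rank $\ge C$. If $C$ and $N$ are large in terms of $e$ and $s$, there is an injective affine map $\iota:\F_p^e\to\F_p^N$ with $f_i\circ\iota=g_i$ for all $i$. If all the $f_i$ and $g_i$ vanish at $0$, one can take $\iota$ linear.
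\end{lemm}

\begin{proof}
Write $\iota(y)=v_0+\sum y_jv_j$, with $v_0=0$ in the linear case. Comparing coefficients gives $M\le s\binom{e+2}2$ equations of degree $\le2$ in the $v_j$. The Gram matrix of a nontrivial combination of these equations has a block of rank $\ge C$, so its normalized Gauss sum has modulus $\le p^{-C/2}$. The proportion of solutions is therefore at least $p^{-M}-p^{-C/2}$. The proportion of tuples with $v_1,\dots,v_e$ dependent is at most $p^{e-N}$.
\end{proof}

\subsection{On the Selmer groups}

Let $K/k$ be a Galois extension of number fields with group $\Delta$, and let $T_0$ be a set of $2$-adic primes of $k$. Put $r=r_2(k)$ and $\Sigma=S_p\cup T_0$. Let $\Pi$ be the Galois group of the maximal extension of $k$ unramified outside $\Sigma$.

\begin{defi}
We call $(K/k,T_0)$ a \emph{base} if the following hold.
\begin{enumerate}
\item[(B1)] $k$ is totally imaginary, $K/k$ is unramified outside $T_0$, $p$ is unramified in $K/\Q$, and $r\ge2(|T_0|+|\Delta|)+3$.
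\item[(B2)] The decomposition groups $D_v$, $v\in T_0$, are rigid, and every rigid subgroup occurs up to conjugacy. Moreover $H^0(k_v,V')=0$ for $v\in T_0$.
\item[(B3)] $\bar\rho:\Pi\to\Delta$ lifts to $\G(\Z/p^2)$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{base}
A base exists.
\end{lemm}

\begin{proof}
Let $H$ be the preimage of $\Delta$ in $\G(\Z/p^2)$. Lift the rigid subgroups isomorphically to $D_1,\dots,D_t\subset H$.

We first realize $D_i$ as a Galois group over a finite extension $E_i$ of $\Q_2(\mu_p)$. Write $D_i=N\rtimes C$, with $N$ a $2$-group and $C$ cyclic of odd order. Let $E$ be the unramified $\Z_2$-extension of $\Q_2(\mu_p)$, and let $\tilde E/E$ be unramified with group $C$. The module $\tilde E^\times/\tilde E^{\times2}$ has the residue field as a subquotient, and the latter is free of infinite rank over $\F_2[C]$. So $G_E$ maps onto the quotient of $D_i$ by the Frattini subgroup of $N$. Since $\mathrm{cd}_2\,E\le1$, this map lifts to $D_i$, and the lift is onto. It descends to a finite layer $E_i$.

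We now use three times a standard consequence of Krasner's lemma and Hilbert irreducibility with weak approximation. Given \'etale algebras of degree $d$ over finitely many completions of a number field, there is an extension of degree $d$ with these completions. Its normal closure can be taken to have group $\mathfrak S_d$ and to be linearly disjoint from a given finite extension. Each time we require $p$ to split completely.

First choose $k_0$ with distinct places whose completions are $E_1,\dots,E_t$. Next embed $H$ in some $\mathfrak S_d$, and choose an $\mathfrak S_d$-extension $K_1/k_0$ having, above these places, places with decomposition groups $D_1,\dots,D_t$. Let $v_1,\dots,v_t$ be their restrictions to $k_1=K_1^H$.

Finally choose a totally imaginary extension $k/k_1$, disjoint from $K_1$, whose degree is a large multiple of $2|H|$. Above the $v_i$, and above the primes ramified in $K_1/k_1$, we require the completions of $k$ to be those of $K_1$, except for exactly $|H|$ completions equal to $E_i$ above each $v_i$. Let $T_0$ consist of these $t|H|$ exceptional places. Then $kK_1/k$ is an $H$-extension unramified outside $T_0$, and its subextension with group $\Delta$ is a base.
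\end{proof}

Given a base and an irreducible $\F_p[\Delta]$-module $U$, set
$$H(U)=\ker\Big(H^1(\Pi,U)\to\prod_{v\in T_0}H^1(k_v,U)\Big),\quad B(U)=\ker\Big(H^1(\Pi,U')\to\prod_{v\mid p}H^1(k_v,U')\Big).$$
Since $p\nmid|D_v|$, we have $H(U)=H^1(\Gal(K_{S_p}^{T_0}/k),U)$. By (B1), $H^0(k_v,U')=0$ for $v\mid p$. The two Selmer groups are dual, and the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
\begin{equation}\label{GW}
\dim H(U)=\dim B(U)+\dim U^\Delta+r\dim U-\sum_{v\in T_0}\dim U^{D_v}.
\end{equation}
By (B2), all the local cohomology of $V$ and $V'$ vanishes at $T_0$. So $H(V)=H^1(\Pi,V)$, and $B(V)$ is the compactly supported group $H^1_c(\Pi,V')$. Poitou--Tate duality states that the cup product $H^i_c(\Pi,V')\times H^{3-i}(\Pi,V)\to H^3_c(\Pi,\mu_p)=\F_p$ is perfect \cite[\S5.4]{Ne}. With $s=\dim B(V)$, we get
$$\dim H^1(\Pi,V)=r\nu+s,\qquad\dim H^2(\Pi,V)=s.$$
Each $c\in B(V)$ defines a symmetric bilinear form $q_c(x,y)=c\cup[x\cup y]$ on $H(V)$.

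\begin{lemm}\label{indep}
Let $L/k$ be a finite Galois extension. Let $M_1,\dots,M_t$ be finite $\F_p[\Gal(L/k)]$-modules, each with a unique maximal submodule, and let $\bar M_j$ be their irreducible quotients. Let $x_j\in H^1(k,M_j)$. Suppose that, for each irreducible $U$, the images in $\Hom(G_L,U)$ of the $x_j$ with $\bar M_j=U$ are independent over $\End_{G_k}U$. Then $(x_j):G_L\to\prod M_j$ is onto.
\end{lemm}

\begin{proof}
The image is a submodule. It maps onto $\prod\bar M_j$ by Schur's lemma, so it is everything by Nakayama's lemma.
\end{proof}

A \emph{step} is a cyclic extension $\tilde k/k$ of degree $p$ that is split at $\Sigma$ and whose set $Q$ of ramified primes is nonempty. It turns a base into a base $K\tilde k/\tilde k$, and it multiplies $r$ and $|T_0|$ by $p$. Local conditions at $\Sigma$ carry over unchanged to $\tilde k$. We mark objects over $\tilde k$ with a tilde.

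\begin{lemm}\label{growth}
Let $M$ be a finite $\F_p[\Pi]$-module with $M^\Pi=0$. Let $\Sel\subset H^1(\Pi,M)$ be defined by local conditions at $\Sigma$, and let $\Sel^*$ be the dual Selmer group. For a step, let $u$ be the rank of $\Sel\to\bigoplus_QH^1_{ur}(k_\q,M)$, and let $\kappa$ be the dimension of the cokernel of $\Sel^*\to\bigoplus_QH^1_{ur}(k_\q,M')$. Then $\Sel$ injects into $\widetilde\Sel$, and
$$\dim\widetilde\Sel\le p(\dim\Sel+\kappa)-(p-1)u.$$
\end{lemm}

\begin{proof}
Let $\gamma$ generate $\Gal(\tilde k/k)$, and put $Y=\widetilde\Sel$. Since $H^0(\tilde k,M)=0$, restriction identifies $H^1(k,M)$ with $H^1(\tilde k,M)^\gamma$. So $Y^\gamma$ lies between $\Sel$ and the Selmer group with no condition at $Q$. The latter has dimension $\dim\Sel+\kappa$ by Poitou--Tate duality.

The primes of $Q$ are totally ramified, so their unramified cohomology is the same over $k$ and $\tilde k$, and $\gamma$ acts trivially on it. Localization at $Q$ therefore kills $(\gamma-1)Y$, and $\dim(Y^\gamma\cap(\gamma-1)Y)\le\dim Y^\gamma-u$. In other words, at least $u$ of the $\dim Y^\gamma$ Jordan blocks of $\gamma$ on $Y$ have size $1$. The others have size at most $p$.
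\end{proof}

\section{Proof of the main results}\label{s2}

\subsection{Proof of Theorem \ref{A}}

We first enlarge the base without creating new relations.

\begin{prop}\label{tower}
Starting from any base, there is an infinite sequence of steps along which:
\begin{enumerate}
\item[$(i)$] the groups $B(U)$ are eventually constant, and those that are $0$ at the start remain $0$;
\item[$(ii)$] $r\dim U-\dim H(U)\to\infty$ for every irreducible $U\not\simeq V$;
\item[$(iii)$] the rank of $q_c$ tends to infinity for every nonzero $c$ in the limit group $B(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction of steps.} Put $L=K(\mu_p)$, and let $1\le a\le r-|T_0|-|\Delta|$. The kernel of the restriction of $H(U)$ to $L$ lies in $H^1(\Delta,U)$, which has dimension at most $|\Delta|\dim U$. By (\ref{GW}), the image has dimension at least $a\dim U$. Restriction to $L$ is injective on $H^1(\Pi,U')$, and no $U'$ is a $\Delta$-module. Lemma \ref{indep} therefore provides $g_1,\dots,g_a\in G_L$ such that, for all irreducible $U$ at once:
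\begin{enumerate}
\item[(S1)] evaluation at the $g_i$ maps $H(U)$ onto $U^a$;
\item[(S2)] evaluation at $g_1,\dots,g_{a-1}$ is an injective or surjective map $B(U)\to(U')^{a-1}$;
\item[(S3)] $\sum_ix(g_i)=0$ for all $x\in H^1(\Pi,\mu_p)$.
\end{enumerate}
For (S3) one adjusts the values at $g_a$. By Chebotarev's theorem, there is a set $Q$ of $a$ primes outside $\Sigma$ whose Frobenius elements agree with the $g_i$ in the finite extension of $L$ cut out by all these classes. By (S3) and Poitou--Tate duality, there is a step ramified exactly at $Q$. This is the criterion of Gras and Munnier \cite{GM}. By (S1), we have $\kappa=0$ in Lemma \ref{growth} for $\Sel=B(U)$, so
\begin{equation}\label{rec}
\dim\tilde B(U)\le p\dim B(U)-(p-1)\min\big(\dim B(U),(a-1)\dim U\big).
\end{equation}

\emph{Proof of $(i)$ and $(ii)$.} Let $\beta=\max_U\dim B(U)/\dim U$, and take $a=\lceil r/2\rceil+1$. Then (\ref{rec}) gives
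$$\tilde\beta/\tilde r\le\max\big(\beta/(pr),\ \beta/r-1/3\big).$$
After finitely many such steps, $\beta\le r/2$. From this point on we keep the value $a=\lceil r/2\rceil+1$ fixed, and we call the corresponding steps \emph{ordinary}. Since $a-1\ge\beta$, they leave every $B(U)$ unchanged. So will the single further step inserted below, and $(i)$ follows. For $U\not\simeq V$, the sum over $T_0$ in (\ref{GW}) is positive by (A4) and (B2). Each step multiplies it by $p$, whence $(ii)$.

\smallskip

\emph{A Selmer group that bounds the radical of $q_c$.} This is a Cassels--Tate type description; compare \cite{MS}. For $w\in V'$ and $v\in V$, put $w\cdot v=w([v,-])\in V'$. For a nonzero $c\in B(V)$, let $E_c=V'\oplus V$ with the action
$$g(w,v)=(gw+c(g)\cdot gv,\ gv).$$
The group $G_L$ acts nontrivially, since $c|_{G_L}\ne0$ and $[V,V]=V$. So $V'$ is the unique maximal submodule of $E_c$. The pairing $w_1(v_2)+w_2(v_1)$ identifies $E_c$ with $E_c'$.

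At a prime $\mathfrak p\mid p$, we have $c=d\omega_{\mathfrak p}$ for a unique $\omega_{\mathfrak p}\in V'$. Then $v\mapsto(-\omega_{\mathfrak p}\cdot v,v)$ is a local section of $E_c\to V$ with isotropic image. Define $\Sel(E_c)\subset H^1(\Pi,E_c)$ by taking the image of $H^1(k_{\mathfrak p},V)$ under this section as the local condition at $\mathfrak p$. The local cohomology at $T_0$ vanishes. This Selmer group is self-dual, and the kernel of $\Sel(E_c)\to H(V)$ is $B(V)$.

Let $x$ lie in the radical of $q_c$. By duality, $c\cup x=0$ in $H^2_c(\Pi,V')$. This means that $c\cup x=dy$ for a cochain $y$ such that each local cocycle $y-\omega_{\mathfrak p}\cup x$ is a coboundary. Then $(-y,x)$ is a class in $\Sel(E_c)$ lifting $x$. Putting $\eta(c)=r\nu-\dim\Sel(E_c)$, we obtain
$$\operatorname{rank}q_c\ge\eta(c)\ge-2s.$$

\emph{Proof of $(iii)$.} For any step, Lemma \ref{growth} gives
\begin{equation}\label{eta}
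\tilde\eta(c)\ge p\,\eta(c)-2p\nu|Q|.
\end{equation}
Once $\eta(c)\ge4\nu a$, each ordinary step thus multiplies $\eta(c)$ by at least $p/2>1$. It remains to reach this threshold for all $c\neq0$.

Fix $b$ with $2(p-1)\nu b-2ps-2p\nu a\ge4\nu a$, and perform ordinary steps until $r$ is large. Call $c\ne0$ \emph{bad} if $\eta(c)<r\nu/2$. Let $L_1/L$ be the extension cut out by $B(V)$. The degree $[L_1:k]$ is bounded independently of $r$. For bad $c$, the image of $\Sel(E_c)$ in $\Hom(G_{L_1},V)$ therefore has dimension at least $r\nu/2-O(1)$.

For large $r$, we can thus select $2\nu b$ classes in each bad $\Sel(E_c)$, and $(a+b)\dim U$ classes in each $H(U)$, so that the whole family satisfies the hypothesis of Lemma \ref{indep} for $L_1$. Choose $b$ elements of $G_{L_1}$ at which each bad $\Sel(E_c)$ maps onto $E_c^b$. The values at these elements of the classes selected in the $H(U)$ can still be prescribed freely. So we can add $g_1,\dots,g_a\in G_L$ satisfying (S2), in such a way that (S1) and (S3) hold for the whole family of $a+b$ elements.

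As before, we get a step with $|Q|=a+b$ that leaves every $B(U)$ unchanged. For bad $c$, Lemma \ref{growth} applies with $\kappa\le2\nu a$ and $u\ge2\nu b$, and gives
$$\tilde\eta(c)\ge-2ps-2p\nu a+2(p-1)\nu b\ge4\nu a.$$
For the other $c$, the bound $\tilde\eta(c)\ge4\nu a$ follows from (\ref{eta}), since $r$ is large.
\end{proof}

By Propositions \ref{orth} and \ref{chev}, Theorem \ref{A} is a special case of the next theorem. Note that in case $(b)$ the ring $\O$ has even degree, so it contains $i$.

\begin{theo}\label{main}
Let $(\G,\Delta)$ be admissible. Let $s$ be the limit of $\dim B(V)$ in Proposition \ref{tower}, and let $e=\max(s,1)$. For every $K$ high enough in the tower, there is a finite set $T$ such that $G_{K,S_p}^T$ is isomorphic to an open subgroup of $\G(\Z_p)^{2^e-1}$ in case $(a)$, and of $\G(\O)$ in case $(b)$.
\end{theo}

\begin{proof}
The Lie algebra $V\otimes J$ is free of finite rank as an $\F_p[\pi]$-module, so it is finitely presented. Fix $j\ge3$ such that it is defined, on its generators of degree $1$, by relations of degree $<j$. The integers $s,e,j$ do not depend on the level in the tower. Put $\Gamma=\Gal(K_{S_p}^{T_0}/k)$ and $P=G_{K,S_p}^{T_0}$.

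\smallskip

\emph{Cutting the deformation ring.} As $H^1(k_v,V)=0$ for $v\in T_0$, every deformation of $\bar\rho|_{G_{k_v}}$ factors through $D_v$. So every deformation of $\bar\rho:\Pi\to\Delta$ factors through $\Gamma$. Obstruction theory \cite{Ma,Ti} gives
$$R(\Gamma)=\Z_p[[x_1,\dots,x_N]]/(f_1,\dots,f_s),\qquad N=r\nu+s,$$
where the $f_i$ correspond to a basis $c_i$ of $B(V)=H^2(\Pi,V)^*$. We take the $x_i$ in $I$; in case $(a)$ this gives $f_i(0)=0$. By (B3), $f_i\in(p,x)^2$. Let $\bar f_i(\pi,x)$ be its class modulo $(p,x)^3$. The obstruction to extending a tangent vector $x$ to $\F_p[t]/t^3$ is $\pm\frac12[x\cup x]$, so $\bar f_i(0,x)=\pm\frac12q_{c_i}(x,x)$.

High enough in the tower, Proposition \ref{tower}$(iii)$ lets us apply Lemma \ref{quadrics} to the $\bar f_i(1,x)$ and the $\Theta_i(1,y)$, $i\le s$. After an invertible change of variables $x\mapsto\Lambda x+pv_0$, with $v_0=0$ in case $(a)$, we have
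$$\bar f_i(\pi,x_1,\dots,x_e,0,\dots,0)=\Theta_i(\pi,x_1,\dots,x_e)\qquad(i\le s).$$
Consider the elements $x_{e+1},\dots,x_N$, together with $\Theta_1(p,x_1)$ if $s=0$. These are $r\nu$ elements of $I$, and the quotient of $R(\Gamma)$ by them is standard. By Lemma \ref{image}, they are the coordinates of $\rho(h_1),\dots,\rho(h_r)$ for some $h_1,\dots,h_r\in P$.

Let $\Gamma/Z$ be the largest isotypic quotient of $\Gamma$ in which the $h_i$ become trivial. Its deformation ring is the standard ring just obtained. By Proposition \ref{structure}, $\gr(P/Z)\simeq V\otimes J$.

\smallskip

\emph{Choosing the primes.} Put $M=ZP_j$. The order of $\Gamma/M$ does not depend on the level. We claim that, for every irreducible $U$,
\begin{equation}\label{count}
\dim\Hom_\Gamma(M/P_j,U)\le r\dim U.
\end{equation}
An equivariant homomorphism $Z\to V$ that vanishes on $h_1,\dots,h_r$ is zero, by the maximality of $\Gamma/Z$. This settles the case $U=V$. For $U\not\simeq V$, inflation-restriction bounds the left side by $\dim H(U)+\dim H^2(\Gamma/M,U)$. The second term is bounded, so (\ref{count}) holds high enough in the tower by Proposition \ref{tower}$(ii)$.

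By (\ref{count}), the largest semisimple quotient of the Frattini quotient of $M/P_j$ is a quotient of $\F_p[\Delta]^r$. Hence $M/P_j$ is normally generated in the finite group $\Gamma/P_j$ by $r$ elements. Choose primes $\q_1,\dots,\q_r\notin\Sigma$ of $k$ with these Frobenius elements. Let $T$ be the set of primes of $K$ above $T_0\cup\{\q_1,\dots,\q_r\}$. Put $\Gamma^T=\Gal(K_{S_p}^T/k)$ and $P^T=G_{K,S_p}^T$. By construction,
\begin{equation}\label{agree}
\Gamma^T/(P^T)_j=\Gamma/ZP_j.
\end{equation}

\emph{Conclusion.} By (\ref{agree}) and the choice of $j$, $\gr P^T$ is an equivariant quotient of $V\otimes J$. So $\Gamma^T$ is isotypic.

The ring $R(\Gamma^T)$ is the quotient of $R(\Gamma)$ by the coordinates of $r$ Frobenius elements. It thus has a presentation with $N$ variables and $s+r\nu=N$ relations. By (\ref{agree}), it agrees modulo $\m^3$ with the standard ring $R(\Gamma/Z)$. Eliminating $N-e$ variables, we get $R(\Gamma^T)=\Z_p[[z_1,\dots,z_e]]/\mathfrak b$, where $\mathfrak b$ has $e$ generators and
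$$\mathfrak b+(p,z)^3=(\Theta_1(p,z),\dots,\Theta_e(p,z))+(p,z)^3.$$
Elements of $\mathfrak b$ congruent to the $\Theta_i(p,z)$ are independent in $\mathfrak b/(p,z)\mathfrak b$, so they generate $\mathfrak b$. Thus $R(\Gamma^T)$ is standard, and Proposition \ref{structure} applies to $\Gamma^T$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Recall that $K$ is \emph{$p$-rational} when $F=G_{K,S_p}$ is a free pro-$p$ group, whose rank is then $r_2+1$. This property passes to subfields and to the layers of the cyclotomic $\Z_p$-extension. The field $\Q(i)$ is $2$-rational, and for every odd $p$ there is a $p$-rational imaginary biquadratic field \cite{BM}. Both parts below develop the use of inert primes in \cite{LM}.

\begin{proof}[Proof of $(i)$]
Let $K$ be a layer of the cyclotomic $\Z_p$-extension of a $p$-rational imaginary quadratic field, namely $\Q(i)$ if $p=2$, such that $r=r_2(K)\ge d$. Let $K^+$ be its real subfield, $\Gamma=\Gal(K_{S_p}/K^+)$, and $c\in\Gamma$ a complex conjugation. The quotient of $F$ by the squares of the elements of $\Gamma\setminus F$ is $Y=F^{ab}/(1+c)$. It has $\Z_p$-rank $r$ by class field theory.

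The module $Y$ is torsion free. For odd $p$, it is a summand of $F^{ab}$. For $p=2$, the field $K^+$ has odd class number and a single prime above $2$, so $\Gamma$ has at most $r+1$ generators by Kummer theory. As $Y/2Y\times\langle c\rangle$ is a quotient of $\Gamma$, the module $Y$ has at most $r$ generators.

Choose $r-d$ primes of $K$ whose Frobenius elements are part of a basis of $Y$. Let $N$ be the kernel of the resulting surjection $F\to\Z_p^d$. By Chebotarev's theorem, the Frobenius elements at the primes of $K$ that are inert over $K^+$ are dense in the set of squares above. So $N$ is normally generated by Frobenius elements. Among them we can choose a basis of $N/N^p[N,F]$, a space of dimension $(r+1)-d+\binom d2$. The corresponding set $T$ satisfies $G_{K,S_p}^T\simeq\Z_p^d$ and $\varepsilon=|T|-r=\binom{d-1}2$.

Conversely, if $G_{K,S}^T\simeq\Z_p^d$ then $S\ne\emptyset$. The formulae of Shafarevich and Koch \cite[(10.7.10)]{NSW} then give $1-\dim H^1(G_S^T,\F_p)+\dim H^2(G_S^T,\F_p)\le\varepsilon$, that is, $\binom{d-1}2\le\varepsilon$.
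\end{proof}

\begin{proof}[Proof of $(ii)$]
We write down representations explicitly, following Boston \cite{Bo}. Let $K$ be a $p$-rational imaginary biquadratic field. Then $\Gal(K_{S_p}/\Q)=F\rtimes\langle\sigma_1,\sigma_2\rangle$, where the involutions $\sigma_1,\sigma_2$ fix the two imaginary quadratic subfields. By class field theory and coprime action, $F$ has a basis $t,x_1,x_2$ such that $\sigma_i$ fixes $t$ and $x_i$ and inverts $x_{3-i}$. Let $\xi_i\in\gr_1F$ be the class of $x_i$. Choose $u_i\in F_3$, fixed by $\sigma_i$, whose class in $\gr_3F$ is
$$[\xi_{3-i},[\xi_{3-i},\xi_i]]-4\pi^2\xi_i.$$

Choose rational primes $\ell_1,\ell_2$, unramified in $K_{S_p}$, with Frobenius elements congruent to $tu_1\sigma_1$ and $u_2\sigma_2$ modulo $F_4$. Their prime-to-$p$ parts are conjugate under $F_4$ to $\sigma_1$ and $\sigma_2$. We may thus assume that the Frobenius elements are $w_i\sigma_i$, where $w_i\in F$ is fixed by $\sigma_i$, and $w_1\equiv tu_1$, $w_2\equiv u_2$ modulo $F_4$. Let $T$ consist of the two primes of $K$ above $\ell_1$ and of the prime above $\ell_2$ with Frobenius $w_2^2$. Then $G=G_{K,S_p}^T$ is the quotient of $F$ by $w_1$, $\sigma_2(w_1)$ and $w_2$.

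Put $X_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $X_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $\sigma_i$ act on $SL_2$ through conjugation by $X_i$. Over the ring of restricted power series, define an equivariant homomorphism
$$\rho:F\to SL_2(\Z_p\langle a_1,a_2\rangle),\qquad t\mapsto1,\quad x_i\mapsto\exp(pa_iX_i).$$
The matrix $\rho(w_i)$ commutes with $X_i$ and is congruent to $1$ modulo $p^3$, so it has the form $\alpha_i+p^3\phi_iX_i$. As its determinant is $1$, it is trivial wherever $\phi_i$ vanishes. From $[X_{3-i},[X_{3-i},X_i]]=4X_i$ we get
$$\phi_1\equiv4a_1(a_2^2-1),\qquad\phi_2\equiv4a_2(a_1^2-1)\pmod p.$$
The point $(1,1)$ is a simple common zero modulo $p$, so it lifts to a common zero in $\Z_p^2$. Specializing there gives a homomorphism $\rho:G\to SL_2(\Z_p)$.

In $G/G_4$ we have $tu_1=tu_1^{-1}=u_2=1$, so $t,u_1,u_2\in G_4$. Hence $\gr G$ is spanned over $\F_p[\pi]$ by $\xi_1$, $\xi_2$ and $[\xi_1,\xi_2]$. For the congruence filtration, these elements map to $\pi X_1$, $\pi X_2$ and $\pi^2[X_1,X_2]$, which are independent in $\mathfrak{sl}_2(\F_p[\pi])$. So $\rho$ is injective, and its image contains the congruence subgroup of level $p^2$. Finally $\varepsilon=3+2-4=1$.
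\end{proof}

\section{Some remarks}\label{s3}

\subsection{When $m=1$}

The exponent $m$ and the degree of $\O$ in Theorem \ref{A} come only from the group $B(V)$, which we can bound along the tower but cannot kill. Gras \cite{Gr} conjectures that a given number field is $p$-rational for all large $p$.

\begin{prop}
Assume this conjecture, and let $n\ge3$. For all large $p$, some open subgroup of $SO_n(\Z_p)$ is of the form $G_{K,S_p}^T$.
\end{prop}

\begin{proof}
For $p>n$, the group $\Delta$ of Proposition \ref{orth} and its rigid subgroups do not depend on $p$, and (B3) is automatic. A base $K/k$ for one such prime is therefore a base for all large $p$, since the $2$-adic completions of $K$ do not contain $\mu_p$ when $p$ is large.

Restriction to $K$ is injective on $B(V)$. It yields classes in $K^\times/K^{\times p}$ that are locally trivial above $p$ and whose valuations are all divisible by $p$. If $K$ is $p$-rational, such classes are trivial by Shafarevich's formula. Then $s=0$ by Proposition \ref{tower}$(i)$, and Theorem \ref{main} applies with $e=1$.
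\end{proof}

\subsection{Other Lie algebras}

One cannot replace the embedding in the Corollary by an isomorphism. There are only countably many triples $(K,S,T)$, whereas the Lie algebras $\Q_p^2\rtimes\Q_p$ with action $\mathrm{diag}(1,\lambda)$ fall into uncountably many isomorphism classes. This obstruction disappears for semisimple Lie algebras, and we leave open whether all of them occur. Our examples all have $S=S_p$, so they have no bearing on the tame Fontaine--Mazur conjecture.

\end{document}
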